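# A short proof of the Grünrock–Vega theorem for the modified KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünrock and Vega proved that the modified KdV equation on the line is locally well-posed in $\widehat{H^r_s}$ for $1<r\le 2$ and $s\ge \frac12-\frac1{2r}$. We give a short, self-contained proof in the whole range, including the endpoint in $s$. The trilinear estimate follows from one application of Hölder's inequality and a few integrals in one variable. It holds without loss in the modulation exponent, which also removes the $\varepsilon$-loss from their lifespan bound.

## 1. Introduction

We consider, for real- or complex-valued $u$ and either sign,
$$u_t+u_{xxx}\pm(u^3)_x=0,\qquad u(0)=u_0,\qquad x\in\mathbb R. \tag{1}$$
Throughout, $1<r\le2$ and $p=r/(r-1)\in[2,\infty)$, so that $\frac12-\frac1{2r}=\frac1{2p}$. With $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, set
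$$\|u_0\|_{\widehat{H^r_s}}=\|\langle\xi\rangle^s\widehat{u_0}\|_{L^p(\mathbb R)},\qquad 
\|u\|_{X^r_{s,b}}=\|\langle\xi\rangle^s\langle\tau-\xi^3\rangle^b\,\widehat u(\xi,\tau)\|_{L^p(\mathbb R^2)} .$$
The space $X^r_{s,b}(T)$ consists of the restrictions to $|t|\le T$ of elements of $X^r_{s,b}$, with the quotient norm.

**Theorem 1.** *Let $1<r\le2$, $s\ge\frac1{2p}$ and $\frac1r<b\le1$. There is $c=c(r,s,b)>0$ with the following property. If $L>0$ and $0<T\le cL^{-2p}$, then for every $u_0$ with $\|u_0\|_{\widehat{H^r_s}}\le L$ the problem (1) has a unique solution $u\in X^r_{s,b}(T)$. This solution is persistent, that is, $u\in C([-T,T];\widehat{H^r_s})$. The map $u_0\mapsto u$ is Lipschitz from this ball into $X^r_{s,b}(T)$.*

Taking $L=1+\|u_0\|_{\widehat{H^r_s}}$ gives the main theorem of Grünrock and Vega [GV, Theorem 1]. The difficulty lies in the following estimate.

**Theorem 2.** *Let $1<r\le2$, $s\ge\frac1{2p}$ and $b>\frac1r$. Then*
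$$\|\partial_x(u_1u_2u_3)\|_{X^r_{s,0}}\le C_{r,s,b}\prod_{j=1}^3\|u_j\|_{X^r_{s,b}} .$$

This contains [GV, Theorem 2], which has $X^r_{s,b'}$ with $b'<0$ on the left.

### Previous results

Local well-posedness for $r=2$ is due to Kenig, Ponce and Vega [KPV1], and Tao [T] gave a proof in Bourgain spaces. Grünrock [G1] treated $\frac43<r\le2$. Grünrock and Vega [GV] reached all $r>1$.

The proof in [GV] uses a bilinear Airy estimate, its dual, and three different trilinear estimates. These rest on Kato smoothing, a maximal function estimate, an Airy version of the Fefferman–Stein inequality, the Hardy–Littlewood–Sobolev inequality and multilinear interpolation. The nonlinear estimate is then proved in seven frequency regions. In three of them, the resonance identity is needed to absorb a small loss of derivatives.

Grünrock [G2] extended this method to the mKdV hierarchy. Chen, Guo and Huang [CGH] extended the theorem to Fourier amalgam spaces, using the bilinear and trilinear lemmas of [GV] and a further case analysis. For real data, complete integrability gives a continuous flow in $H^s$ for $s>-\frac12$ [HKV], but that theorem does not give Lipschitz dependence in $\widehat{H^r_s}$. I know of no earlier proof of the full range that is simpler than the one in [GV].

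### What is new

The main contribution is the proof. All the Airy estimates of [GV], together with the seven-region analysis, are replaced by one scale-invariant inequality, Proposition 4. Its proof takes about a page and uses only Hölder's inequality and changes of variables. It needs no Strichartz, smoothing, maximal or restriction estimate, no interpolation theorem, no dyadic decomposition and no resonance identity.

The proof also gives two small improvements on [GV]. The value $b'=0$ is allowed, and the lifespan is $c\|u_0\|^{-2p}$ rather than $c\|u_0\|^{-2p-\varepsilon}$. For $r=2$ both follow from the estimates in [KPV1]. The critical case $r=1$ is not addressed.

Applying Cauchy–Schwarz or Hölder on the fibres of a convolution is a standard idea [KPV2, T], and it is used in [GV] too. Our use of it is a kind of Schur test, close in spirit to the frequency-restricted estimates of Correia, Oliveira and Silva [COS]. The new ingredients are the ordering of frequencies in (3), the weight (4) and the Jacobian bound (8). Sections 4 and 5 contain the standard transfer and contraction arguments (compare [G1, Section 2]). They are included to make the paper self-contained.

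## 2. Integration along level curves

For $\Xi=(\xi_1,\xi_2,\xi_3)\in\mathbb R^3$ write
$$a_j=|\xi_j|,\qquad \xi=\xi_1+\xi_2+\xi_3,\qquad \tau=\xi_1^3+\xi_2^3+\xi_3^3 .$$
We work in the open set $\Omega$ where $a_1,a_2,a_3$ are nonzero and distinct. Its complement has measure zero. The vector field
$$V=\tfrac13\nabla\xi\times\nabla\tau=(a_3^2-a_2^2,\ a_1^2-a_3^2,\ a_2^2-a_1^2)$$
does not vanish in $\Omega$. Hence the level sets $\Gamma_{\xi,\tau}\subset\Omega$ of $(\xi,\tau)$ are smooth curves tangent to $V$. We write $Vv=V\cdot\nabla v$.

For a Borel function $G\ge0$ define
$$[G](\xi,\tau)=\int_{\Gamma_{\xi,\tau}}G\,\frac{d\ell}{3|V|},$$
where $d\ell$ is arc length. This is the quantity usually written as $\int G\,\delta(\xi-\sum\xi_j)\,\delta(\tau-\sum\xi_j^3)\,d\Xi$. Indeed, the coarea formula gives, for Borel $\phi\ge0$,
$$\iint [G]\,\phi\;d\xi\,d\tau=\int_{\mathbb R^3}G(\Xi)\,\phi\big(\xi(\Xi),\tau(\Xi)\big)\,d\Xi . \tag{2}$$

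We shall parametrize the curves by $\xi_2$, by $\xi_3$, or by
$$\lambda=\frac{a_2-a_3}{a_1-a_3},\qquad\text{so that}\qquad a_2=\lambda a_1+(1-\lambda)a_3 .$$

**Lemma 3.** *If $v\in\{\xi_2,\xi_3,\lambda\}$ and $g\ge0$ is Borel, then $\big[\,|Vv|\,g(v)\big]\le 8\int_{\mathbb R} g$ at every point $(\xi,\tau)$.*

*Proof.* On $\Gamma_{\xi,\tau}$ we have $|Vv|\,d\ell/(3|V|)=|dv|/3$. So it suffices to show that, on $\Gamma_{\xi,\tau}\cap\{Vv\ne0\}$, the function $v$ takes each value at most three times in each of the eight octants.

In an octant, fixing $\xi$ and $v$ imposes two independent linear equations on $\Xi$. (For $v=\lambda$, independence holds because $1$, $|\lambda|$ and $|1-\lambda|$ cannot all be equal.) On the resulting line, $\tau$ is a polynomial of degree at most three. Its derivative is nonzero at each of the points being counted, since $\det(\nabla\xi,\nabla\tau,\nabla v)=3Vv\neq0$ there. Hence there are at most three such points. ∎

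## 3. The main inequality

Let $a_{\max}>a_{\rm med}>a_{\min}$ be the numbers $a_j$ in decreasing order, and put
$$M=\frac{|\xi|}{(a_{\rm med}\,a_{\min})^{1/(2p)}} .$$
In this section $C$ denotes absolute constants, and $f_j$ inside brackets means $f_j(\xi_j)$.

**Proposition 4.** *For $2\le p<\infty$ and Borel functions $f_1,f_2,f_3\ge0$ in $L^p(\mathbb R)$,*
$$\big\|[Mf_1f_2f_3]\big\|_{L^p(\mathbb R^2)}\le Cp\,\|f_1\|_p\|f_2\|_p\|f_3\|_p .$$

*Proof.* **Step 1: symmetry.** Put $y_j=\sqrt{a_j/a_1}$ and $d(y)=\min(y,1-y)$. Let
$$D=\{\Xi\in\Omega:\ y_2,y_3<1,\ \ d(y_2)\le d(y_3)\}. \tag{3}$$
Thus on $D$ the frequency $\xi_1$ is the largest, and $y_2$ is at least as close to the boundary of $(0,1)$ as $y_3$ is. Every point of $\Omega$ can be moved into $D$ by permuting its coordinates, and $\xi,\tau,M$ are symmetric. It therefore suffices to estimate $[\mathbf 1_DMf_1f_2f_3]$.

**Step 2: Hölder's inequality.** Let
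$$R=D\cap\{y_2,y_3>\tfrac12\}=\{a_1/4<a_3<a_2<a_1\}.$$
On $R$ we have $0<\lambda<1$. Define a weight $0<\rho\le1$ by
$$\rho=\lambda(1-\lambda)\ \text{ on }R,\qquad \rho=1\ \text{ on }D\setminus R. \tag{4}$$
On $D$ put
$$A=|\xi|\,\rho^{1/(2p)},\qquad J=a_1^2-a_3^2=V\xi_2,\qquad K=\frac{\xi^2}{J\sqrt{a_2a_3\rho}},$$
and extend these three functions by zero outside $D$. In Steps 3 and 4 we prove
$$\sup_{\xi_1,\xi_3}\int_{\mathbb R} K\,d\xi_2\le C, \tag{5}$$
$$\sup_{\xi,\tau}\ [A]\le Cp. \tag{6}$$

On $D$ we have $A^{p-2}JK=M^p\rho^{-1/p}\ge M^p$. Hölder's inequality on $\Gamma_{\xi,\tau}$, with exponents $\frac p{p-2},p,p$, gives
$$[\mathbf 1_DMf_1f_2f_3]^p\le [A]^{p-2}\;[Jf_2^p]\;[Kf_1^pf_3^p]. \tag{7}$$
The first factor is absent when $p=2$, and in general it is at most $(Cp)^{p-2}$ by (6). The second is at most $8\|f_2\|_p^p$, by Lemma 3 with $v=\xi_2$. For the third, (2) and (5) give
$$\iint[Kf_1^pf_3^p]\,d\xi\,d\tau=\iint f_1(\xi_1)^pf_3(\xi_3)^p\Big(\int K\,d\xi_2\Big)d\xi_1\,d\xi_3\le C\|f_1\|_p^p\|f_3\|_p^p .$$
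Integrating (7) in $(\xi,\tau)$ thus proves the proposition.

**Step 3: proof of (5).** Fix $\xi_1$, $\xi_3$ and the sign of $\xi_2$. Note that $|\xi|\le3a_1$ on $D$.

On $D\setminus R$ we use the variable $y_2$. We have $da_2=2a_1y_2\,dy_2$, $\sqrt{a_2a_3}=a_1y_2y_3$ and $J=a_1^2(1-y_3^4)\ge a_1^2(1-y_3)$. Therefore
$$K\,da_2\le\frac{18\,dy_2}{y_3(1-y_3)}\le\frac{36\,dy_2}{d(y_3)} .$$
By (3), $y_2$ lies in a set of measure $2d(y_3)$. So this part contributes at most $72$.

On $R$ we use the variable $\lambda$. We have $da_2=(a_1-a_3)\,d\lambda$, $\sqrt{a_2a_3}\ge a_1/4$ and $J\ge a_1(a_1-a_3)$. So this part contributes at most
$$36\int_0^1\frac{d\lambda}{\sqrt{\lambda(1-\lambda)}}=36\pi .$$

**Step 4: proof of (6).** On $D\setminus R$ one of $a_2,a_3$ is at most $a_1/4$. Hence $|V\xi_j|\ge a_1^2/2$ for $j=2$ or $j=3$. Since $\xi^2+\xi_j^2\le10a_1^2$, it follows that
$$\mathbf 1_{D\setminus R}\,A\le20\sum_{j=2,3}|V\xi_j|\,\frac{|\xi|}{\xi^2+\xi_j^2}.$$
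Now $\xi$ is constant on $\Gamma_{\xi,\tau}$, and $\int_{\mathbb R}|\xi|(\xi^2+v^2)^{-1}dv\le\pi$. Lemma 3 gives $[\mathbf 1_{D\setminus R}A]\le320\pi$.

On $R$, apply $V$ to the identity $a_2=\lambda a_1+(1-\lambda)a_3$. This gives
$$(a_1-a_3)V\lambda=Va_2-\lambda Va_1-(1-\lambda)Va_3 .$$
Whatever the signs of the $\xi_j$, we have $|Va_j|=|V\xi_j|$. By the triangle inequality,
$$\begin{aligned}
(a_1-a_3)|V\lambda|&\ge(a_1^2-a_3^2)-\lambda(a_2^2-a_3^2)-(1-\lambda)(a_1^2-a_2^2)\\
&=(1-\lambda)(a_2^2-a_3^2)+\lambda(a_1^2-a_2^2)\\
&\ge\lambda\,a_1(a_1-a_2).
\end{aligned}$$
Since $a_1-a_2=(1-\lambda)(a_1-a_3)$, we obtain
$$|V\lambda|\ge a_1\,\lambda(1-\lambda)\qquad\text{on }R. \tag{8}$$
Thus $A\le3|V\lambda|\,\rho^{\frac1{2p}-1}$ on $R$. Lemma 3 with $v=\lambda$ yields
$$[\mathbf 1_RA]\le24\int_0^1\big(\lambda(1-\lambda)\big)^{\frac1{2p}-1}d\lambda\le Cp .$$
This proves (6), and with it the proposition. ∎

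## 4. Proof of Theorem 2

Define
$$\|u\|_Z=\int_{\mathbb R}\big\|\langle\xi\rangle^s\,\widehat u(\xi,\xi^3+\sigma)\big\|_{L^p_\xi}\,d\sigma .$$
Since $br>1$, Hölder's inequality in $\sigma$ gives $\|u\|_Z\le C_{r,b}\|u\|_{X^r_{s,b}}$.

We have $\langle\xi\rangle\le3\langle a_{\max}\rangle$. Also $\langle a\rangle^{-s}\le a^{-1/(2p)}$ for $a>0$, because $s\ge\frac1{2p}$. Hence
$$\frac{|\xi|\langle\xi\rangle^s}{\langle\xi_1\rangle^s\langle\xi_2\rangle^s\langle\xi_3\rangle^s}\le3^sM .$$
Let $f_j^\sigma(\eta)=\langle\eta\rangle^s|\widehat{u_j}(\eta,\eta^3+\sigma)|$. Then, almost everywhere,
$$|\xi|\langle\xi\rangle^s\big(|\widehat{u_1}|*|\widehat{u_2}|*|\widehat{u_3}|\big)(\xi,\tau)\le3^s\int_{\mathbb R^3}[Mf_1^{\sigma_1}f_2^{\sigma_2}f_3^{\sigma_3}](\xi,\tau-\sigma_1-\sigma_2-\sigma_3)\,d\sigma_1d\sigma_2d\sigma_3 .$$
To see this, integrate both sides against a nonnegative function of $(\xi,\tau)$, substitute $\tau_j=\xi_j^3+\sigma_j$ on the left, and use (2) on the right. Minkowski's inequality and Proposition 4 now give
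$$\|\partial_x(u_1u_2u_3)\|_{X^r_{s,0}}\le C\,3^sp\,\|u_1\|_Z\|u_2\|_Z\|u_3\|_Z . \tag{9}$$
Theorem 2 follows. ∎

**Meaning of the nonlinearity.** For rough $u_j$, the expression $N(u_1,u_2,u_3)=\partial_x(u_1u_2u_3)$ is defined through the convolution of the Fourier transforms. We have just shown that this convolution converges absolutely almost everywhere. By Theorem 2, $N$ is also the unique continuous extension from Schwartz functions.

Multiplication by $\chi(t)\in C_c^\infty(\mathbb R)$ is bounded on $X^r_{s,b}$ and on $X^r_{s,0}$, by Young's inequality. Hence, by density, $\chi N(u_1,u_2,u_3)=N(\chi u_1,u_2,u_3)$. Since $N$ is symmetric, its restriction to $|t|<T$ depends only on the restrictions of the $u_j$. Equation (1) therefore makes sense for $u\in X^r_{s,b}(T)$, as an identity of distributions on $|t|<T$.

## 5. Proof of Theorem 1

Write $H=\widehat{H^r_s}$. Constants may now depend on $r,s,b$, but not on $T$.

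**Norms.** To keep track of $T$, we use the equivalent norm
$$\|u\|_{X_T}=T^{-1/r}\big\|\langle\xi\rangle^s\langle T(\tau-\xi^3)\rangle^b\,\widehat u\big\|_{L^p}$$
on $X^r_{s,b}$. We denote the corresponding quotient norm on $X^r_{s,b}(T)$ by $\|\cdot\|_T$.

Fourier inversion gives
$$u(t)=\frac1{2\pi}\int e^{it\sigma}e^{-t\partial_x^3}g_\sigma\,d\sigma,\qquad \widehat{g_\sigma}(\xi)=\widehat u(\xi,\xi^3+\sigma).$$
The Airy group is isometric on $H$, and it is strongly continuous because $p<\infty$. Hence $X^r_{s,b}\subset C(\mathbb R;H)$, which gives persistence. Moreover, by Hölder's inequality in $\sigma$,
$$\sup_t\|u(t)\|_H\le\|u\|_Z\le C\|u\|_{X_T}. \tag{10}$$
In particular $X^r_{s,b}(T)$ is a Banach space continuously embedded in $C([-T,T];H)$.

**Lemma 5.** *Let $u_0\in H$ and $F\in X^r_{s,0}$. The problem $w_t+w_{xxx}=F$ on $|t|<T$, $w(0)=u_0$, has exactly one solution in $X^r_{s,b}(T)$, and*
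$$\|w\|_T\le C\big(\|u_0\|_H+T^{1/p}\|F\|_{X^r_{s,0}}\big).$$

*Proof.* Write $\mathcal F_x$ for the Fourier transform in $x$. If $F=0$, then $e^{-it\xi^3}\mathcal F_xw$ is independent of $t$, which gives uniqueness. For existence and the bound we may assume, by density, that $u_0$ and $F$ are Schwartz functions. Let $w$ be the global solution given by Duhamel's formula.

Fix $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$. If $h$ is a function on $\mathbb R$ whose derivative is Schwartz, we claim that
$$\|\langle\sigma\rangle\widehat{\psi h}\|_p\le C\big(|h(0)|+\|\widehat{h'}\|_p\big). \tag{11}$$
Indeed, since $r>1$, for $|t|\le2$ we have
$$|h(t)-h(0)|=\Big|\frac1{2\pi}\int\widehat{h'}(\sigma)\frac{e^{it\sigma}-1}{i\sigma}\,d\sigma\Big|\le C\|\widehat{h'}\|_p .$$
So, by the Hausdorff–Young inequality, $\|\widehat{\psi h}\|_p$ and $\|\widehat{\psi'h}\|_p$ are bounded by the right side of (11). Also $\|\widehat{\psi h'}\|_p\le\|\widehat\psi\|_1\|\widehat{h'}\|_p$. Since $(\psi h)'=\psi'h+\psi h'$, this proves (11).

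For fixed $\xi$, apply (11) to $h(t)=e^{-iTt\xi^3}\mathcal F_xw(\xi,Tt)$. With $W=\psi(t/T)w$ we have
$$h(0)=\widehat{u_0}(\xi),\qquad \widehat{h'}(\sigma)=\widehat F(\xi,\xi^3+\sigma/T),\qquad \widehat{\psi h}(\sigma)=T^{-1}\widehat W(\xi,\xi^3+\sigma/T).$$
Multiply by $\langle\xi\rangle^s$, take the $L^p_\xi$ norm and use $b\le1$. This gives $\|W\|_{X_T}\le C(\|u_0\|_H+T^{1/p}\|F\|_{X^r_{s,0}})$. Finally, $W=w$ for $|t|\le T$. ∎

For $u\in X^r_{s,b}(T)$, let $\Phi(u_0,u)$ be the solution in Lemma 5 with $F=\mp N(\tilde u,\tilde u,\tilde u)$, where $\tilde u$ is any extension of $u$. By Section 4, it does not depend on the choice of extension. The solutions of (1) are exactly the fixed points of $\Phi(u_0,\cdot)$.

Let $\tilde u,\tilde v,z$ be arbitrary extensions of $u,v,u-v$. On $|t|<T$,
$$N(\tilde u,\tilde u,\tilde u)-N(\tilde v,\tilde v,\tilde v)=N(z,\tilde u,\tilde u)+N(z,\tilde u,\tilde v)+N(z,\tilde v,\tilde v).$$
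Apply Lemma 5, (9) and (10), and take the infimum over $z$. We obtain
$$\|\Phi(u_0,u)-\Phi(v_0,v)\|_T\le C\|u_0-v_0\|_H+CT^{1/p}\big(\|\tilde u\|_Z+\|\tilde v\|_Z\big)^2\|u-v\|_T. \tag{12}$$
Using (10) again and taking the infimum over $\tilde u$ and $\tilde v$, we get a constant $C_0$ such that
$$\|\Phi(u_0,u)-\Phi(v_0,v)\|_T\le C_0\|u_0-v_0\|_H+C_0T^{1/p}\big(\|u\|_T+\|v\|_T\big)^2\|u-v\|_T. \tag{13}$$

**Existence and Lipschitz dependence.** Let $c=(32C_0^3)^{-p}$ and $T\le cL^{-2p}$, so that $C_0T^{1/p}(4C_0L)^2\le\frac12$. Suppose $\|u_0\|_H\le L$. By (13) and $\Phi(0,0)=0$, the map $\Phi(u_0,\cdot)$ sends the ball $\{\|u\|_T\le2C_0L\}$ into itself, with Lipschitz constant at most $\frac12$. It therefore has a fixed point in this ball. If $u$ and $v$ are the fixed points for two such data, then (13) gives
$$\|u-v\|_T\le2C_0\|u_0-v_0\|_H .$$

**Uniqueness in all of $X^r_{s,b}(T)$.** Let $u,v\in X^r_{s,b}(T)$ be solutions with the same data, and fix extensions $\tilde u,\tilde v$. For $0<T'\le T$, estimate (12) on $[-T',T']$ reads
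$$\|u-v\|_{T'}\le C\,(T')^{1/p}\big(\|\tilde u\|_Z+\|\tilde v\|_Z\big)^2\|u-v\|_{T'} .$$
For small $T'$ this forces $u=v$ on $[-T',T']$. The equation and the norms of the extensions are invariant under time translation. So the same argument shows that the set $\{t\in(-T,T):u(t)=v(t)\}$ is open. This set contains $0$, and it is closed in $(-T,T)$ by continuity. Hence $u=v$ on $[-T,T]$. This completes the proof of Theorem 1. ∎
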